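\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem*{LLH}{Linear List Hadwiger Theorem}
\newtheorem*{WC}{Woodall's Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}

\begin{document}

\title{\bf Graphs with No $K_{s,t}$ Minor are $(t+O(s))$-Choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Woodall conjectured that every $K_{s,t}$-minor-free graph is $(s+t-1)$-choosable. Like the List Hadwiger Conjecture, this is false. We prove that it becomes true when $s$ is multiplied by an absolute constant, while $t$ keeps the coefficient $1$. This strengthens the Linear List Hadwiger Theorem. For $t\geq Cs^2$ we prove the bound $2s+t-2$, which answers a question of Steiner in this range, and we prove Woodall's original bound for $s$-connected graphs.
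\end{abstract}

\section{Introduction}

The List Hadwiger Conjecture proposed that lists of $t$ colours suffice for every graph with no $K_t$ minor\footnote{For real $k$, a graph is \emph{$k$-choosable} if it can be properly coloured from any lists of size at least $k$. An \emph{$H$-model} is a family of disjoint connected vertex sets, called \emph{branch sets}, that witnesses an $H$ minor. A vertex is \emph{dominant} if it is adjacent to all other vertices. We write $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$.}. Bar\'at, Joret and Wood~\cite{BJW} refuted it by pasting dense graphs along a clique, and Steiner~\cite{St1} raised their lower bound from about $\frac43t$ to $(2-o(1))t$. The weak form of the conjecture survives. Following the proof by Norin and Steiner~\cite{NS} for ordinary colouring, OpenAI~\cite{OAI} established the next result; see \cite{GX} for a shorter proof and \cite{PW} for an explicit constant.

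\begin{LLH}
There is an integer $c$ such that every $K_t$-minor-free graph is $ct$-choosable.
\end{LLH}

So excluding an $n$-vertex graph $H$ as a minor bounds the choice number by $cn$, and $c$ cannot be replaced by $1$. Which part of $H$ causes the excess over $n$? Fischer and Steiner~\cite{FS} studied this question for general $H$. Its classical case was posed in 2001~\cite{Woodall}.

\begin{WC}
Every $K_{s,t}$-minor-free graph is $(s+t-1)$-choosable.
\end{WC}

Steiner~\cite{St2} disproved this, again by pasting. His examples need $(1-o(1))(2s+t)$ colours when $s\leq t\leq O(s)$, and he asked whether $2s+t$ colours always suffice. Earlier upper bounds close to $t$ come from degeneracy. In particular, Kostochka and Prince~\cite{KP} obtained $t+O(s\log s)$ when $t/\log_2t\geq1000s$. Some such restriction is needed, since for bounded $t/s$ the degeneracy can have order $t\sqrt{\log t}$~\cite{MT}.

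We prove that the excess is linear in $s$ alone, for all $s$ and $t$. Let $K^*_{s,t}$ be obtained from $K_{s,t}$ by making the side of size $s$ a clique. Every $K_{s,t}$-minor-free graph is $K^*_{s,t}$-minor-free.

\begin{theorem}\label{main}
There is a constant $C$ such that, for all $s,t\geq1$, every $K^*_{s,t}$-minor-free graph is $(t+Cs)$-choosable.
\end{theorem}

The graph $K_{s+t-1}$ shows that this is best possible up to the value of $C$. It follows that if $H$ has $n$ vertices and a vertex cover of size $s$, then $H$-minor-free graphs are $(n+O(s))$-choosable. In particular, Woodall's Conjecture holds asymptotically whenever $s=o(t)$, whereas Steiner's examples show that it fails asymptotically for every fixed ratio $t/s$. The case $t=1$ of Theorem~\ref{main} is the Linear List Hadwiger Theorem, which our proof uses. We do not determine the best constant in that case.

For larger $t$ we obtain exact bounds.

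\begin{theorem}\label{exact}
There is a constant $C$ such that, if $s\geq1$ and $t\geq Cs^2$, then
\begin{enumerate}
\item[\textup{(a)}] every $K^*_{s,t}$-minor-free graph is $(2s+t-2)$-choosable,
\item[\textup{(b)}] every $s$-connected $K^*_{s,t}$-minor-free graph is $(s+t-1)$-choosable.
\end{enumerate}
\end{theorem}

Both results rest on a structure theorem. It says that, in the absence of bipartite minors, almost all of the choice number is due to a small set of vertices.

\begin{theorem}\label{core}
There is an integer $M$ such that, for every sufficiently large integer $\tau$, every graph $G$ has at least one of the following:
\begin{enumerate}
\item[\textup{(a)}] disjoint models of $K_{a,b_1},\dots,K_{a,b_r}$, where $r\leq M$, $a=\lceil\tau/M\rceil$ and $\sum_i b_i\geq\tau$,
\item[\textup{(b)}] a set $T$ of at most $1.01\tau$ vertices such that $G-T$ is $\frac{\tau}{100}$-choosable.
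\end{enumerate}
\end{theorem}

We call a family as in (a) a \emph{$\tau$-bundle}. Section~2 derives Theorems~\ref{main} and~\ref{exact} from Theorem~\ref{core}, which is proved in Section~3.

\section{Proof of Theorems~\ref{main} and~\ref{exact}}

We need two facts about graphs with few vertices. The first is an equivalent form of Ohba's Conjecture, proved by Noel, Reed and Wu.

\begin{lemma}[\cite{NRW}]\label{ohba}
For every integer $k$, every $k$-colourable graph with at most $2k+1$ vertices is $k$-choosable.
\end{lemma}

\begin{lemma}\label{gallai}
Every $n$-vertex graph with chromatic number $k$ has a subgraph with chromatic number $k$ in which at least $(5k-3n)/2$ vertices are dominant.
\end{lemma}

\begin{proof}
A $k$-critical subgraph is a join of critical graphs with connected complements. By a theorem of Gallai~\cite{Gallai}, such a graph with chromatic number $j$ has at least $2j-1$ vertices. So it is a single vertex, or $j\geq3$ and it has at least $\frac53j$ vertices. If there are $u$ single vertices, then $n\geq u+\frac53(k-u)$.
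\end{proof}

An \emph{$(a,b)$-model} is a $K^*_{a,b}$-model. The $a$ branch sets representing the clique are its \emph{hubs}, and the others are its \emph{leaves}. If a separation $(A,B)$ has order less than $a$, then some hub avoids $A\cap B$. So all branch sets avoiding $A\cap B$ are on the same side, and we say that the model \emph{lies} on that side.

The next lemma is a variant, with the same proof, of a result of Robertson and Seymour~\cite{RS13} on rooted complete minors.

\begin{lemma}\label{attach}
Let $Y$ be a set of $y$ vertices in a graph $H$. Let $D_1,\dots,D_n$ be disjoint non-empty vertex sets, more than $3y$ of which are called hubs. Suppose that
\begin{enumerate}
\item[\textup{(i)}] each $D_i$ is connected, or all of its components meet $Y$,
\item[\textup{(ii)}] each hub is adjacent to each other $D_j$, unless both meet $Y$,
\item[\textup{(iii)}] no separation $(A,B)$ of order less than $y$ has $Y\subseteq A$ and some $D_i\subseteq B\setminus A$.
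\end{enumerate}
Then there are disjoint connected sets $F_v\ni v$, for $v\in Y$, each containing a hub disjoint from $Y$, whose union meets at most $3y$ of the sets $D_i$.
\end{lemma}

\begin{proof}
We use induction on $|V(H)|+|E(H)|$. Suppose first that some separation $(A,B)$ of order $y$ has $Y\subseteq A$, some $D_i\subseteq B\setminus A$, and $Y':=A\cap B\neq Y$. By (iii) and Menger's Theorem, $H[A]$ has $y$ disjoint paths from $Y$ to $Y'$. Some hub avoids $Y\cup Y'$. By (i) and (ii) it lies in $B\setminus A$, and so every $D_j$ meets $B$. By (i), every $D_j$ that avoids $Y'$ lies in $B\setminus A$. Hence (i)--(iii) hold for $H[B]$, $Y'$ and the sets $D_j\cap B$. Apply induction, and extend the resulting sets along the $y$ paths.

Now assume there is no such separation. Then (i)--(iii) are preserved by deleting an edge within $Y$. They are also preserved by contracting any other edge that does not join two different sets $D_i$. So we may assume that neither kind of edge exists. Each $D_i$ is now a subset of $Y$ or a single vertex, and each vertex of $N(Y)$ is one of the $D_i$. If $|N(Y_0)|<|Y_0|$ for some $Y_0\subseteq Y$, then $(Y\cup N(Y_0),V(H)\setminus Y_0)$ contradicts (iii). So $Y$ can be matched into $N(Y)$. Let $F_v$ consist of $v$, its partner, and one further unused hub.
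\end{proof}

\begin{lemma}\label{two}
Let $G$ contain an $(a_1,b_1)$-model and a disjoint $(a_2,b_2)$-model, where $a_1,a_2>4z\geq4$. Suppose they lie on the same side of every separation of order less than $z$. Then $G$ has a model with $z$ hubs and at least $b_1+b_2-8z$ leaves, in which each hub contains a hub of the second model.
\end{lemma}

\begin{proof}
Delete edges that are not within either model, for as long as the hypothesis persists. The resulting graph $H$ still has such an edge $e$, and $H-e$ has a separation of order less than $z$ between the models. Adding an end of $e$ to the separator gives a separation $(A,B)$ of $H$ of order exactly $z$ between them. Let $Y:=A\cap B$, and discard the branch sets meeting $Y$. Lemma~\ref{attach} applies in both $H[A]$ and $H[B]$. For each $v\in Y$, unite the two sets $F_v$ to form a hub. Keep the leaves that avoid these hubs.
\end{proof}

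Say a vertex set $W$ is \emph{$k$-joined} in $G$ if, for each $z\leq k$, any two disjoint $z$-subsets of $W$ are joined by $z$ disjoint paths in $G$.

\begin{lemma}\label{many}
For each integer $r$ there is an integer $K$ with the following property. If $W$ is $Ks$-joined in $G$, and $G[W]$ contains disjoint $(Ks,b_i)$-models $\MM_1,\MM_2,\dots$, at most $r$ in number, then $G$ has a model with $s$ hubs and at least $\sum_i b_i-rKs$ leaves.
\end{lemma}

\begin{proof}
Let $z_j:=20^{r-j}s$ and $Ks:=2z_1$. Starting with $\NN:=\MM_1$, we merge $\MM_2,\MM_3,\dots$ into $\NN$ in turn. After step $j$, the model $\NN$ has $z_j$ hubs, all meeting $W$. In this step each later model discards at most $16z_j$ branch sets, and is then disjoint from $\NN$. So each model discards fewer than $z_1$ branch sets before it is merged.

In step $j$ let $z:=z_j$. Choose one vertex of $W$ in each of $2z$ hubs of $\NN$, and in each of $2z$ hubs of $\MM_j$. Join these two sets by $2z$ disjoint paths.

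Reroute the paths for each later model $\MM$ in turn, as follows. In the union of $\MM$ and the paths, take a separation $(A,B)$ of minimum order $y$ with all ends of paths in $A$ and some branch set of $\MM$ in $B\setminus A$. Thus $y\leq4z$. Apply Lemma~\ref{attach} on the side $B$ to $Y:=A\cap B$ and the branch sets avoiding $Y$. If a path first meets $Y$ at $u$ and last meets $Y$ at $v$, then replace the part in between by a path in $F_u\cup F_v$. The new paths are disjoint and meet at most $4y\leq16z$ branch sets of $\MM$, which we discard. They use no new vertices outside $\MM$.

Finally, consider the union of $\NN$, $\MM_j$ and the paths. Any set of fewer than $z$ vertices avoids some path together with the hubs at both of its ends. So Lemma~\ref{two} applies in this union, and gives the new $\NN$ at a cost of $8z_j\leq z_1$ leaves.
\end{proof}

Take $M$ from Theorem~\ref{core}, and $K$ from Lemma~\ref{many} with $r=M+1$. Let
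\[
\lambda:=\lceil C_0(s+\log t)\rceil,
\]
where $C_0$ is a sufficiently large constant. The next lemma finds an almost complete subgraph that accounts for all but $O(\lambda)$ colours.

\begin{lemma}\label{stable}
Let $1000\lambda\leq t\leq k\leq2t$, where $k$ is an integer. Every $K^*_{s,t}$-minor-free graph that is not $k$-choosable has a subgraph with chromatic number at least $k-39\lambda$ in which at least $t/2$ vertices are dominant.
\end{lemma}

\begin{proof}
Let $G$ be a minimal subgraph that is not $k$-choosable. Let $W$ be a minimal non-empty set with $|N(W)|\leq\lambda$. Since $G-W$ can be coloured first, $G[W]$ cannot be coloured from some lists of size $k':=k-\lambda$.

The set $W$ is $\frac\lambda2$-joined. Otherwise some separation $(A,B)$ of order less than $\frac\lambda2$ has both $W\setminus A$ and $W\setminus B$ non-empty. By symmetry $|N(W)\setminus A|\leq\frac\lambda2$, and then $W\setminus A$ contradicts the choice of $W$.

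We construct sets $\emptyset=D_0\subseteq D_1\subseteq\dots\subseteq W$ such that, with $\tau_i:=k+\lambda-\chi(G[D_i])$,
\[
|D_{i+1}\setminus D_i|\leq1.01\tau_i\qquad\text{and}\qquad\tau_{i+1}\leq\tau_i/10.
\]
For $i\geq1$ this gives $|D_i|\leq1.13\tau_0$ and $\chi(G[D_i])\geq0.9\tau_0$. By Lemma~\ref{gallai}, $G[D_i]$ then has a subgraph with the same chromatic number and at least $t/2$ dominant vertices. So we are done as soon as $\tau_i\leq40\lambda$.

Suppose $\tau_i>40\lambda$. We claim that $G[W\setminus D_i]$ has no $\tau_i$-bundle. Each $K_{a,b}$-model in such a bundle has $a\geq Ks$, and so contains a $(Ks,b-Ks)$-model unless $b<Ks$. If $i\geq1$, then $G[D_i]$ contains a $(Ks,\chi(G[D_i])-Ks)$-model. Lemma~\ref{many} would thus give a model with $s$ hubs and at least
\[
\tau_i+\chi(G[D_i])-2(M+1)Ks\geq t
\]
leaves. This proves the claim. By Theorem~\ref{core}, we can add at most $1.01\tau_i$ vertices to $D_i$ to obtain $D_{i+1}$ such that $G[W\setminus D_{i+1}]$ is $\frac{\tau_i}{100}$-choosable. Note that $|D_{i+1}|\leq1.13\tau_0$.

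It remains to rule out $\tau_{i+1}>\tau_i/10$. In that case $\chi(G[D_{i+1}])\leq k'-\tau_i/20$, and $G[D_{i+1}]$ is $(k'-\tau_i/20)$-choosable by Lemma~\ref{ohba}. Call a vertex of $W\setminus D_{i+1}$ \emph{heavy} if it has at least $k'/2$ neighbours in $D_{i+1}$. A heavy vertex is complete to a random $s$-subset of $D_{i+1}$ with probability at least $3^{-s}$. Since $K_{s,s+t}$ has a $K^*_{s,t}$ minor, there are fewer than $(s+t)3^s$ heavy vertices.

Reserve each colour independently with probability $\tau_i/(30k')$. By the Chernoff bound, a given list has between $\tau_i/100$ and $\tau_i/20$ reserved colours with probability at least $1-2e^{-\lambda/9}$. By the choice of $\lambda$, some outcome achieves this for all heavy vertices and all vertices of $D_{i+1}$. Colour $G[D_{i+1}]$ with unreserved colours. Every other vertex of $W$, heavy or not, retains at least $\tau_i/100$ colours. So the colouring extends to $G[W]$, a contradiction.
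\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
Let $G$ be $K^*_{s,t}$-minor-free. Let $\Lambda:=40\lambda$ and $\Lambda':=c\Lambda+80\lambda$. Since $C$ is large, $t\geq1000\lambda$ and $t\geq4s(s+\Lambda')$. Call a $K_\Lambda$-model a \emph{block}. Two blocks are \emph{equivalent} if they lie on the same side of every separation of $G$ of order less than $s$.

We first find a non-empty set $W$ with $|N(W)|<s$ such that all blocks within $W$ are equivalent. If all blocks of $G$ are equivalent, as happens when $G$ is $s$-connected, let $W:=V(G)$. Otherwise, call a separation of order less than $s$ \emph{tight} if it has minimum order among those separating some two blocks. Choose a tight separation $(A,B)$ with $|B|$ minimum, say for $\MM_0$ lying in $A$ and $\MM_1$ lying in $B$. Let $W:=B\setminus A$.

Suppose a block $\MM_2$ within $W$ is not equivalent to $\MM_1$. Let $(A',B')$ separate $\MM_1$ and $\MM_2$ with minimum order, where $\MM_0$ lies in $A'$. Since $(A\cap A',B\cup B')$ separates $\MM_0$ and $\MM_1$, its order is at least $|A\cap B|$. By submodularity, $(A\cup A',B\cap B')$ has order at most $|A'\cap B'|$. It separates $\MM_1$ and $\MM_2$, so it is tight, and $B\cap B'\neq B$. This contradiction shows that $W$ is as required.

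We now show that $G[W]$ is $(s+t-1)$-choosable. This gives (b). It also gives (a), by colouring $G-W$ first by induction.

Suppose not. By Lemma~\ref{stable} with $k=t$, there is a set $D\subseteq W$ with $|D|\geq t-39\lambda$ such that $G[D]$ has at least $t/2$ dominant vertices. Any $\Lambda$ of these form a block, and $5s$ vertices of this block are the hubs of a $(5s,|D|-5s)$-model. If $G[W\setminus D]$ contained a block, then Lemma~\ref{two} would give a model with $s$ hubs and at least $|D|+\Lambda-18s\geq t$ leaves. So $G[W\setminus D]$ is $c\Lambda$-choosable.

Let $Y$ be the set of vertices in $W\setminus D$ with at least $t-\Lambda'$ neighbours in $D$. As $|D|<s+t$, each of them is complete to a random set of $s$ dominant vertices of $G[D]$ with probability at least $1-2s(s+\Lambda')/t\geq\frac12$. Hence $|D|+|Y|/2<s+t$. So $|Y|\leq80\lambda$ and $|D\cup Y|\leq1.1t$. If $\chi(G[D\cup Y])\geq s+t$, then Lemma~\ref{gallai} gives a $K^*_{s,t}$ subgraph. Thus $G[D\cup Y]$ is $(s+t-1)$-choosable by Lemma~\ref{ohba}. Every other vertex of $W$ has at most $t-c\Lambda$ neighbours in $D\cup Y$, so any colouring of $G[D\cup Y]$ extends to $G[W]$.
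\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{exact} we may assume that $t=O(s^2)$, and so $\lambda=O(s)$. If $t<1000\lambda$, then the Linear List Hadwiger Theorem gives the bound $c(s+t)=O(s)$. Otherwise lists of size $k:=s+t+39\lambda$ suffice, because the subgraph in Lemma~\ref{stable} would contain $K^*_{s,t}$.
\end{proof}

\section{Proof of Theorem~\ref{core}}

Choose a small constant $\mu>0$, then a large integer $M$, and let $\tau$ be sufficiently large. Put
\[
m:=4\lfloor\mu\tau\rfloor,\qquad M_0:=\lceil1/\mu\rceil,\qquad a:=\lceil\tau/M\rceil,\qquad x:=\tau^{1/1000},\qquad p:=x^{29}/\tau.
\]
Asymptotic notation refers to $\tau\to\infty$, and we omit immaterial roundings. Throughout this section $G$ has no $\tau$-bundle. So $G$ does not contain $M_0$ disjoint $K_{a,m/2}$-models, nor $M_0$ disjoint $K_m$-models, nor a $K_{2\tau}$ minor. By the theorem of Kostochka~\cite{Kos} and Thomason~\cite{Tho},
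\begin{equation}\label{KT}
\text{every $n$-vertex minor of $G$ has at most $n\tau\log\tau$ edges.}
\end{equation}
We first treat subgraphs with at most $\tau x$ vertices, then those of polynomial order, and then $G$ itself.

\subsection{Small subgraphs}

Let $H$ be a subgraph of $G$ with $n\leq\tau x$ vertices. A \emph{$q$-sample} is a random set containing each vertex of $H$ independently with probability $q$. Let $R$ be a $p$-sample.

Sampling and the rounding of fractional colourings are also central to \cite{NS,OAI}. The next lemma converts independent sets in a very sparse sample into a list colouring.

\begin{lemma}\label{round}
Let $\ell$ be an integer with $m\leq\ell\leq\tau$. Suppose a randomised rule $f$ selects an independent subset of each vertex set of $H$, so that $\PP(v\in f(R))\geq1/\ell$ for every $v$. Then $H$ is $5\ell$-choosable.
\end{lemma}

\begin{proof}
By dropping vertices at random from the output of $f$, assume $\PP(v\in f(R))=1/\ell$. Splitting the colours at random into two kinds, we can give each vertex $\ell$ \emph{main} colours and $\ell$ \emph{spare} colours from its list. It suffices to colour all but $\ell$ vertices with main colours.

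Let $\rho:=x^{-2}$. Initially all vertices are \emph{alive}. We process the main colours in a fixed order. A vertex $v$ is \emph{due} at its $j$-th main colour if $j\leq(1-\rho)\ell$. In this case let
\[
s_v:=(\ell-j+1)/\ell\geq\rho\qquad\text{and}\qquad h_v:=1/(\ell s_v).
\]
If $v$ is not due at the current colour, let $s_v:=1$. Let $U$ be the set of vertices that are alive or not due. Let $S$ contain each vertex $v$ independently with probability $p/s_v$, and let $I:=f(S\cap U)$.

For each $v$ that is due and alive, let $g_v$ be the probability that $v\in I$, given the past. If $v\in I$, give it the current colour with probability $\min\{1,h_v/g_v\}$. If $g_v<h_v$ and $v\notin I$, then \emph{waste} $v$ with probability $(h_v-g_v)/(1-g_v)$. All these coins are independent. Coloured and wasted vertices die. The colouring is proper, and $v$ dies with conditional probability exactly $h_v$. Hence a due vertex $v$ is alive with probability $s_v$.

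Two given vertices die in the same step with conditional probability $O(p^2/\rho^2)$, and both are due in at most $\ell$ steps. If two random sets have the same one-point marginals, then their total variation distance is at most a constant times the sum of their expected numbers of pairs. Apply this at each step, comparing with the process in which vertices die independently. We find that, for every fixed set $X$, the law of $U\cap X$ is within total variation distance $O(|X|^2\ell p^2/\rho^2)$ of the product law with marginals $s_v$. Under the product law, $S\cap U$ is a $p$-sample.

Fix a step at which $v$ is due. Let $\phi(X):=\PP(v\in f(X\cup\{v\}))-1/(\ell p)$, so that $|\phi|\leq1$ and $\EE\phi(R)=0$. If $v\in U$ then $g_v-h_v=(p/s_v)\,\EE_S\,\phi(S\cap U)$. With $S'$ an independent copy of $S$,
\[
\EE\big[1_{v\in U}\,(\EE_S\,\phi(S\cap U))^2\big]
=\EE\big[1_{v\in U}\,\phi(S\cap U)\,\phi(S'\cap U)\big]=O(x^{126}/\tau).
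\]
To see the last bound, first condition on $X:=S\cup S'\cup\{v\}$ and replace the law of $U$ by the product law. Since $\EE|X|^2=O(x^{64})$, this costs $O(x^{126}/\tau)$. Next replace $U$ in the last factor by an independent copy. This costs $O(\PP(S\cap S'\neq\emptyset))=O(x^{63}/\tau)$, as $\phi$ ignores $v$. The resulting expectation is $0$.

By the Cauchy--Schwarz inequality, $v$ is ever wasted with probability
\[
O\big(\ell\,(p/\rho)\,x^{63}/\sqrt\tau\big)=o(\rho).
\]
It stays alive with probability at most $\rho+1/\ell$. So the expected number of uncoloured vertices is at most $2\rho n<\ell$.
\end{proof}

For vertex weights $w$, let $\alpha_w(X)$ be the maximum weight of an independent subset of $X$. The next lemma is a sampled form of the decomposition into `eggs' of Reed and Seymour~\cite{ReedSeymour}. As in Norin's recent argument~\cite{Norin}, each egg starts as one vertex and grows along induced paths. What matters here is that one side of the resulting minor consists of single vertices, while the other side is light.

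\begin{lemma}\label{eggs}
Give each vertex of $H$ a weight in $[1,x^3]$ that is a power of $2$. Let $\beta\geq\max\{1,\EE\alpha_w(R)\}$, and suppose that $w(V(H))\geq25m\beta$. Then $H$ has a $K_{a,m/2}$-model in which the $m/2$ branch sets on one side are single vertices, and the other $a$ branch sets have total weight at most $10^6a\beta$.
\end{lemma}

\begin{proof}
Note that $\beta=O(x^4)$. Let
\[
\theta_0:=\tau x^{-20},\qquad\theta_1:=\tau x^{-13},\qquad\theta_2:=\tau x^{-12},\qquad\theta_3:=\tau x^{-6},\qquad q:=x^{21}/\tau.
\]
We grow disjoint connected sets called \emph{eggs}. Each has an independent subset, its \emph{yolk}, and one of $2m$ colours. The unused vertices are partitioned into \emph{territories}, each with a set of \emph{active} eggs. Initially $V(H)$ is the only territory. A new egg is a single vertex, which is its yolk. Its colour is chosen uniformly from those not on eggs active at its territory.

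Repeatedly take a territory $C$, without looking at the colours, and apply the first possible rule.
\begin{enumerate}
\item If $|C|<\theta_3$, make each vertex of $C$ a new egg, and remove the territory.
\item If some $S\subsetneq C$ has $|S|\geq\theta_1$, and each vertex of $C\setminus S$ has fewer than $\theta_0$ neighbours in $S$, split $C$ into $S$ and $C\setminus S$. Both inherit the active eggs.
\item If an active egg has fewer than $\theta_1$ neighbours in $C$, make it inactive at $C$.
\item Let $C^*$ be the set of vertices of maximum weight in $C$. If $|C^*|<\theta_2$, discard $C^*$.
\item If an active egg $E$ has $|C^*\setminus N(E)|\geq\theta_1$, take a fresh $q$-sample $Q$. Add to $E$ a shortest path in $H[Q\cap C]$ from $N(E)$ to $C^*\setminus N(E)$. Add to the yolk the heavier side of the bipartition of this path minus its first vertex.
\item Otherwise, by averaging, some $v\in C^*$ is non-adjacent to at most $m\theta_1/\theta_2=m/x$ active eggs. Make $v$ a new active egg. If $m$ eggs are now active at $C$, stop.
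\end{enumerate}
We abort if the path in Rule~5 does not exist, or if some egg has been extended $x^5$ times. The path in Rule~5 is induced, only its first vertex is in $N(E)$, and this vertex is no heavier than the last. So each yolk is independent and has at least a quarter of the weight of its egg.

\emph{We abort with probability $o(1)$.} In Rule~5, since Rules~2 and~3 do not apply, $C$ can be ordered starting with $N(E)\cap C$ so that each further vertex has at least $\theta_0$ earlier neighbours. With probability at least $1-(n+1)e^{-x}$, each such vertex has an earlier neighbour in $Q$, and $Q$ meets $C^*\setminus N(E)$. Then the path exists. If a given egg is extended $x^5$ times, then the union of its samples contains an independent set of size $x^5$. This union can be coupled inside a $p$-sample. Now $\PP(\alpha(H[R])\geq\lceil2\beta\rceil)\leq\frac12$, so the van den Berg--Kesten inequality~\cite{BK} gives $\PP(\alpha(H[R])\geq x^5)\leq2^{-\sqrt x}$. There are at most $n$ extensions and at most $n$ eggs, which proves the claim.

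\emph{Little weight is discarded.} Vertices of a given weight are discarded from disjoint territories, and so at most $n/\theta_3$ times. The discarded weight is $O(x^3\theta_2(n/\theta_3)\log x)=o(m)$.

\emph{There are few colour conflicts.} Call an edge \emph{cut} if its ends are separated by Rule~2, or both lie in a territory removed by Rule~1. Call a pair $(v,E)$ \emph{cut} if $v\in N(E)\cap C$ when Rule~3 is applied to $E$ and $C$. A vertex lies in $C\setminus S$ in at most $n/\theta_1$ applications of Rule~2. An egg is made inactive at most $n/\theta_3$ times. So the number of cut edges and pairs is at most
\[
n\theta_3+n(n/\theta_1)\theta_0+n(n/\theta_3)\theta_1\leq3\tau^2x^{-5}.
\]
Consider an edge $uv$ between distinct eggs $E\ni u$ and $E'\ni v$, where $u$ was used no later than $v$. If neither $uv$ nor $(v,E)$ is cut, then $E$ is active at the territory of $v$ when $v$ is used, so $E$ and $E'$ have different colours. The eggs do not depend on the colours, and any two eggs get the same colour with probability at most $1/m$. Hence, by deleting vertices of expected total weight at most $3\tau^2x^{-2}/m=o(m)$, we make the union of the yolks of each colour independent.

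\emph{The eggs are light.} Each new egg gets a given colour with conditional probability at most $1/m$. So with probability $1-o(1)$ no colour has more than $x^2$ eggs. Let $Y_i$ be the union of the yolks of the first $x^2$ eggs of colour $i$. The initial vertices of these eggs can be coupled inside a $\frac1m$-sample. The other vertices of $Y_i$ lie in $x^7$ further independent $q$-samples, since the colour of an egg is fixed before its samples are drawn. As $\frac1m+x^7q\leq p$, we obtain $\EE\sum_iw(Y_i)\leq2m\beta+o(m)$. By Markov's inequality, there is an outcome in which we do not abort and the eggs weigh at most $20m\beta$ in total. Since $w(V(H))\geq25m\beta$, in this outcome we stop by Rule~6.

Consider the $m$ eggs that are then active at $C$. Let $T$ be the set of initial vertices of the $m/2$ youngest. Let $\mathcal E$ consist of the $m/4$ lightest among the $m/2$ oldest. Each egg in $\mathcal E$ weighs at most $80\beta$. By Rule~6, the initial vertex of each active egg is non-adjacent to at most $m/x$ older active eggs.

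Choose $2a$ disjoint groups of $4000$ eggs from $\mathcal E$ at random, which is possible as $M$ is large. The union of a group is connected with probability $1-O(1/x)$. It is non-adjacent to a given vertex of $T$ with probability at most $(4/x)^{4000}=O(\tau^{-4})$. So for some choice there are $a$ groups whose unions are connected and adjacent to every vertex of $T$. Together with $T$ they form the required model.
\end{proof}

\begin{lemma}\label{small}
There is a set $T$ of at most $1.01\tau$ vertices such that $H-T$ is $65000m$-choosable.
\end{lemma}

\begin{proof}
We may assume $n\geq m$. Let $w$ be any non-negative weighting with total weight $nx$. Put the vertices of weight more than $x^3$ into a set $T_w$; there are at most $\tau/x$ of them. Ignore the vertices of weight less than $1$. Round the other weights down to powers of $2$, and let $\beta:=\max\{1,\EE\alpha_w(R)\}$.

While the remaining rounded weight is at least $25m\beta$, delete a model given by Lemma~\ref{eggs}, and add its $m/2$ single vertices to $T_w$. Since $G$ has no $\tau$-bundle, this happens fewer than $M_0$ times and adds fewer than $\tau$ vertices. As $M$ is large, $10^6M_0a\leq m$. Therefore $|T_w|\leq\tau+\tau/x$ and
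\[
w(V(H)\setminus T_w)\leq52m\beta+n\leq52m\,\EE\alpha_w(R)+\tfrac{53}{x}\,w(V(H)).
\]
This holds for every $w$. By the minimax theorem, there are a random set $T'$ of at most $\tau+\tau/x$ vertices and a randomised rule $f$ selecting independent subsets, such that every vertex $v$ satisfies
\[
\PP(v\in T')+52m\,\PP(v\in f(R))\geq1-\tfrac{53}{x}.
\]
Let $T:=\{v:\PP(v\in T')\geq0.995\}$, so $|T|\leq1.01\tau$. Each $v\notin T$ has $\PP(v\in f(R))\geq1/(13000m)$. Apply Lemma~\ref{round} to $H-T$ and the rule $f(R)\setminus T$, treating $R\cap T$ as part of the randomness of the rule.
\end{proof}

\subsection{Subgraphs of polynomial order}

Let $y:=x^{1/100}$, $\Delta:=\tau y$ and $d:=\tau/y$. Krivelevich and Nenadov~\cite{KN} showed that graphs without sparse cuts have large complete minors. We prove the version that we need.

\begin{lemma}\label{cut}
Let $H$ be a subgraph of $G$ with maximum degree at most $\Delta$ and $n$ vertices, where $\tau y^{50}\leq n\leq\tau^{42}$. Then some set $S$ of at most $n/2$ vertices has fewer than $d|S|$ edges to the rest of $H$.
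\end{lemma}

\begin{proof}
Suppose not, and let $\phi:=y^{-2}$. Then $H$ has minimum degree at least $d$, and $|N(S)|\geq\phi|S|$ whenever $|S|\leq n/2$.

Consider any set $U$ with $|U|\leq\phi n/100$. Let $S$ be a maximal set of at most $n/2$ vertices outside $U$ with $|N(S)\setminus U|\leq\phi|S|/2$. Then $|S|\leq2|U|/\phi$. Let $C_U:=V(H)\setminus(U\cup S)$. By maximality, each non-empty $S'\subseteq C_U$ with $|S'|\leq n/3$ has more than $\phi|S'|/2$ neighbours in $C_U$. Sets in $H-U$ of size between $n/3$ and $n/2$ expand at the same rate in $H-U$. So a ball in $H-U$ around a vertex of $C_U$ exceeds $n/2$ vertices within radius $O(\phi^{-1}\log n)$. Thus $C_U$ omits at most $3y^2|U|$ vertices, and any $k$ vertices of $C_U$ lie in a connected set of at most $ky^3$ vertices of $H-U$.

Let $q:=\lceil\tau\log^2\tau\rceil$, $k:=\lceil\sqrt{n/d}\,\rceil$ and $d':=\lfloor d/2\rfloor$. Note that $qk\leq y^{-24}n$. We choose disjoint connected sets $A_1,\dots,A_q,B_1,\dots,B_q$ in turn. Each is obtained by connecting $k$ vertices of $C_U$, not necessarily distinct, where $U$ is the union of the earlier sets. Thus $|U|\leq2qky^3$, and $C_U$ omits at most $6qky^5$ vertices.

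With $A_i$ we choose a set $W_i$ of $kd'$ vertices, each having a neighbour in $A_i$. We ensure that no vertex is in more than $L:=\lceil20qk\Delta/n\rceil$ of the sets $W_i$. To do so, choose the $k$ vertices one at a time. At each moment, at most $qkd'/L+kd'\leq\phi n/10$ vertices are already in $W_i$ or in $L$ earlier sets. These vertices are incident with at most $dn/10$ edges. So some vertex of $C_U$ has $d'$ other neighbours. Choose it, and add those neighbours to $W_i$.

When $B_j$ is chosen, $\sum_i|W_i\setminus C_U|\leq6qky^5L\leq qkd'/4$. So at least half of the $W_i$ have at least $kd'/2$ vertices in $C_U$. A random choice of $k$ vertices of $C_U$ meets each such $W_i$ with probability at least $1-e^{-k^2d'/(2n)}>\frac16$. Hence $B_j$ can be chosen adjacent to at least $q/12$ of the $A_i$. This gives a minor with $2q$ vertices and at least $q^2/12$ edges, contrary to \eqref{KT}.
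\end{proof}

\begin{lemma}\label{classes}
Every set of at most $\tau^{42}$ vertices of $G$ can be partitioned into a set of at most $\tau x$ vertices and at most $10^7$ sets that induce $(c+1)m$-choosable graphs.
\end{lemma}

\begin{proof}
Work in the induced subgraph, and say it has $n$ vertices. Set aside the vertices of degree more than $\Delta$. Split the rest repeatedly by Lemma~\ref{cut}, until each part has at most $\tau y^{50}$ vertices. Charging each cut to its smaller side shows that at most $nd\log_2n$ edges join different parts. Also set aside the vertices incident with at least $m$ such edges. The vertices that remain form the first class.

By \eqref{KT}, at most $n/\sqrt y$ vertices were set aside. Repeat the procedure on them. After at most $10^7$ rounds every vertex is in a class. Over all rounds, fewer than $M_0$ parts have a $K_m$ minor, and their union has at most $\tau x$ vertices. Remove it. Each class now consists of $cm$-choosable parts, and each vertex has fewer than $m$ neighbours in the other parts of its class.
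\end{proof}

\subsection{Graphs of arbitrary order}

We use a standard contraction argument; see \cite{EKKOS} for example.

\begin{lemma}\label{hubs}
Let $X$ and $Y$ be disjoint vertex sets in a minor of $G$, such that $|Y|>\tau^2|X|$ and each vertex of $Y$ has at least $m$ neighbours in $X$. Then $X\cup Y$ contains a $K_m$-model with at most $m^2$ vertices.
\end{lemma}

\begin{proof}
While some unused vertex of $Y$ has two non-adjacent neighbours in $X$, use it to add the edge between them. By \eqref{KT} some vertex of $Y$ stays unused. Any $m$ of its neighbours in $X$ now form a clique, whose edges use at most $\binom m2$ vertices of $Y$.
\end{proof}

\begin{lemma}\label{poly}
There is a set $Z$ of at most $\tau^{42}$ vertices such that $G-Z$ is $(c+6)m$-choosable.
\end{lemma}

\begin{proof}
Let $Z_0$ be the union of a maximal family of disjoint $K_m$-models with at most $m^2$ vertices each. Thus $|Z_0|\leq M_0m^2$. Let $G':=G-Z_0$.

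\emph{Claim. Given at most $5\tau^2$ disjoint paths in $G'$, fewer than $\tau^{40}$ vertices of $G'$ outside the paths have neighbours on $2m$ of them.}

Suppose that $Y$ is a set of $\tau^{40}$ such vertices. For each of them select $2m$ neighbours on distinct paths. Contract the paths onto the selected vertices. Together with $Y$ this gives a minor $H$ of $G'$ with at most $\tau^{41}$ vertices. Alon, Seymour and Thomas~\cite{AST} proved that an $n$-vertex $K_h$-minor-free graph has $O(h^{3/2}n/\sqrt r)$ vertices whose deletion leaves components of order at most $r$. So there is a set $X$ with $|X|\leq\tau^{33}$ such that each component of $H-X$ has at most $\tau^{20}$ vertices.

By Lemma~\ref{hubs} in $G'$ and the choice of $Z_0$, at most $\tau^{35}$ vertices of $Y\setminus X$ have $m$ selected neighbours in $X$. Deleting $X$ cuts the paths into at most $2\tau^{33}$ pieces, and every other vertex of $Y\setminus X$ is adjacent to at least $m$ pieces. Contract the pieces. Lemma~\ref{hubs} gives a $K_m$-model, which lies in one component of $H-X$. Delete that component and repeat. We obtain $M_0$ disjoint $K_m$-models, and this contradiction proves the claim.

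Next we partition $G'$ using shortest paths, as in \cite{HOQRS}. We define a rooted forest whose nodes are connected vertex sets, and whose roots are the components of $G'$. Each node $C$ has a connected \emph{part} $P(C)\subseteq C$, and the children of $C$ are the components of $G'[C\setminus P(C)]$. We maintain that the earlier parts adjacent to $C$ are pairwise adjacent. So there are fewer than $2\tau$ of them.

Take a breadth-first spanning tree of $G'[C]$. Let $P(C)$ consist of its root and, for each earlier part adjacent to $C$, the tree path from the root to a neighbour of that part. This preserves the invariant. Moreover, $P(C)$ is a disjoint union of at most $2\tau$ shortest paths of $G'[C]$. Each vertex of $C$ has at most three neighbours on each of these paths.

Working upwards from the leaves, let $C^-$ be $C$ minus its marked proper descendants, and \emph{mark} $C$ if $G'[C^-]$ has a $K_m$ minor. The sets $C^-$ for marked $C$ are disjoint, so fewer than $M_0$ nodes are marked.

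Partition $V(G')$ into a sequence of \emph{slices}. The first slice consists of the vertices in no marked node. Then take the marked nodes $C$, with ancestors before descendants. Each contributes the paths of $P(C)$ as one slice each, followed by the slice $C^-\setminus P(C)$. There are $O(\tau)$ slices. Each component of a slice is a path, or lies in $C^-$ for some unmarked $C$. So each slice is $K_m$-minor-free, and hence $cm$-choosable.

Consider a slice contributed by $C$. Its neighbours in earlier slices lie in the earlier parts adjacent to $C$, or on earlier paths of $P(C)$. These form at most $5\tau^2$ paths, and each vertex of the slice has at most three neighbours on each. By the claim, fewer than $\tau^{40}$ vertices of the slice have more than $6m$ neighbours in earlier slices. Let $Z$ consist of $Z_0$ and these vertices, over all slices. Then $G-Z$ can be coloured slice by slice.
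\end{proof}

\begin{proof}[Proof of Theorem~\ref{core}]
Take $Z$ from Lemma~\ref{poly}, and let $k:=(c+65000)m$ and $J:=10^7+2$. By Lemmas~\ref{classes} and~\ref{small}, there is a set $T\subseteq Z$ with $|T|\leq1.01\tau$ such that $Z\setminus T$ has a partition into $J-1$ sets, each inducing a $k$-choosable graph. Also $G-Z$ is $k$-choosable.

Let $Y$ be the set of vertices outside $Z$ with at least $2m$ neighbours in $Z$. We bound $|Y|$. As in Lemma~\ref{hubs}, use at most $|Z|^2$ vertices of $Y$ to add edges within $Z$, until the neighbours in $Z$ of each unused vertex form a clique. In the resulting minor on $Z$, let $Z'$ be the union of a maximal family of disjoint $m$-cliques. Then $|Z'|\leq M_0m$, and each unused vertex of $Y$ has at least $m$ neighbours in $Z'$. Such a vertex is complete to a random $a$-subset of $Z'$ with probability at least $(2M_0)^{-a}$. Since $G$ has no $K_{a,\tau}$ subgraph and $M$ is large,
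\[
|Y\cup Z|\leq|Z|+|Z|^2+\tau(2M_0)^a\leq e^m.
\]

Consider lists of size $2Jk$. Assign each colour to one of $J$ palettes uniformly at random. By the Chernoff bound, with probability at least $1-Je^{m-k/4}>0$ each vertex of $Y\cup Z$ has at least $k$ colours in each palette. Colour the $J-1$ sets that partition $Z\setminus T$ from the first $J-1$ palettes. Each vertex of $Y$ retains its colours in the last palette, and every other vertex of $G-Z$ loses fewer than $2m$ colours. So the colouring extends to $G-T$. Finally, $2Jk\leq\tau/100$ because $\mu$ is small.
\end{proof}

\section{Conclusion}

The table compares upper bounds on the choice number of $K_{s,t}$-minor-free graphs with $s\leq t$. The lower bound $s+t-1$ holds throughout.

\begin{center}
\begin{tabular}{l|ll}
\hline
range & earlier bound & this paper\\\hline
all $s\leq t$ & $c(s+t)$ \cite{OAI} & $t+O(s)$\\
$t/\log_2t\geq1000s$ & $t+O(s\log s)$ \cite{KP} & $t+O(s)$\\
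$t\geq Cs^2$ & $t+O(s\log s)$ \cite{KP} & $t+2s-2$\\
$t\geq Cs^2$, $s$-connected & $t+O(s\log s)$ \cite{KP} & $t+s-1$\\\hline
\end{tabular}
\end{center}

The counterexamples in \cite{BJW,St1,St2} are all pasted together along separators. By Theorem~\ref{exact}(b), when $t\geq Cs^2$ every counterexample to Woodall's Conjecture must have a separator of fewer than $s$ vertices. Our methods leave the following questions open:
\begin{itemize}
\item Does Theorem~\ref{exact} hold for all $t\geq Cs$? Lemma~\ref{stable} already covers this range, and the quadratic condition is used only to bound the set $Y$ in the last step.
\item Is every $K^*_{s,t}$-minor-free graph $(2s+t)$-choosable? For $t=1$ this would show that Steiner's lower bound for complete minors is asymptotically tight.
\end{itemize}

\end{document}
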